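\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\rms}[1]{\|#1\|_{\mathrm{rms}}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\range}{\mathrm{range}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Est}{\textsc{Estimate}}
\SetKwInOut{Input}{input}

\begin{document}
\title{Quantum-inspired sampling from low-rank linear systems\\ with polylogarithmic dependence on the precision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
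We give faster classical algorithms for low-rank linear systems $Ax=b$ under length-squared sampling access. Let $x=A^+b$, $\kappa=\|A\|\|A^+\|$ and $\kappa_F=\|A\|_F\|A^+\|$. For a consistent system, our sampling algorithm outputs an index whose distribution is within total variation distance $\epsilon$ of $|x(j)|^2/\|x\|^2$, in expected time $\kappa_F^4\,\mathrm{polylog}(\kappa_F/\epsilon)$. Our query algorithm estimates an entry of $x$ to within $\epsilon\|x\|$ in time $\widetilde O(\kappa_F^4+\kappa_F^2/\epsilon^2)$. The best previous algorithms for either task spend $\widetilde O(\kappa_F^4\kappa^2/\epsilon^2)$ time to build an approximate solution. For sampling, we thus improve the dependence on the precision exponentially and remove the extra powers of $\kappa$; the remaining exponent $4$ is optimal by a recent lower bound. The worst-case time of our sampler is $\widetilde O(\kappa_F^4/\epsilon)$, and we prove that the dependence on $\epsilon$ in all three bounds is optimal up to logarithmic factors. The algorithms extend to inconsistent systems and need no access to column norms.
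\end{abstract}

\section{Introduction}

Given $A\in\bbc^{m\times n}$ and $b\in\bbc^m$, one can often learn something about the solution $x$ of $Ax=b$ in far less time than it takes to read $A$. The quantum algorithm of Harrow, Hassidim, and Lloyd~\cite{HHL09} prepares a state proportional to $x$, and measuring this state gives the index $j$ with probability $|x(j)|^2/\norm{x}^2$. If a consistent system is stored in the data structure of Kerenidis and Prakash~\cite{KP17}, the state can be prepared to precision $\epsilon$ in time $\kappa_F\,\polylog(\kappa_Fmn/\epsilon)$~\cite{CGJ19}. Here $\kappa_F=\norm{A}_F\norm{A^+}$ is the Frobenius analogue of the condition number $\kappa=\norm{A}\norm{A^+}$.

Building on Tang's algorithm for recommendation systems~\cite{Tang19}, Chia, Lin, and Wang~\cite{CLW18} and, independently, Gily\'en, Lloyd, and Tang~\cite{GLT18} showed that the same data structure lets a classical computer query and sample the solution of a rank-$k$ system in time polylogarithmic in $m$ and $n$. The bound in~\cite{CLW18} grows as $k^{33}\kappa^{60}/\epsilon^{12}$. For consistent systems, the cost was lowered to $\tO(\kappa_F^6\kappa^{22}/\epsilon^6)$ in~\cite{CGL22} and to $\tO(\kappa_F^6\kappa^6/\epsilon^4)$ in~\cite{GST22}. Bounds quartic in $\kappa_F$ were obtained by Chepurko \textit{et al.}~\cite{CCH22}, Shao and Montanaro~\cite{SM22}, and Bakshi and Tang~\cite{BT24}. The best bound we know for building a description of an approximate solution is $\tO(\kappa_F^4\kappa^2/\epsilon^2)$. It was stated in~\cite{SM22} and proved by Chen \textit{et al.}~\cite{CKR25}, who question parts of the earlier analysis.\footnote{Zuo and Li~\cite{ZL23} announced the bound $\tO(\kappa_F^4/(\kappa\epsilon^2))$. We understand that preprint to have been withdrawn and leave it out of the comparison. Its dependence on $1/\epsilon$ is also quadratic.} Each sample from the description costs a further $\tO(\kappa_F^4\kappa^6)$ in~\cite{CKR25}, and $\tO(\kappa_F^4\kappa^2)$ according to~\cite{SM22}.

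On the side of lower bounds, Chakrabarti, Herman, Kim, and Ozgul~\cite{CHKO26} recently proved that sampling to a sufficiently small constant error requires $\Omega(\kappa_F^4/\log\kappa_F)$ classical queries, already for invertible matrices with constant $\kappa$. This settles the problem when $\kappa$ and $\epsilon$ are constants. In $\epsilon$, however, the gap has remained exponential: the quantum cost is polylogarithmic in $1/\epsilon$, and all the classical bounds above are at least quadratic. Both~\cite{GST22} and~\cite{BT24} point to sampling as the task for which this exponential speedup might be real.

We show that the speedup disappears for expected running time and is real for worst-case running time. The earlier algorithms compute one vector that is $\epsilon$-close to $x$ and sample from it. We use \emph{almost unbiased} estimates of $x$, most of them crude, and turn them into an accurate sample by a rejection rule that rarely asks for high accuracy. One ingredient may be useful elsewhere: an exact sampler for a linear combination of $p$ vectors whose overhead is $O(p\log p)$, in place of the $O(p^2)$ in~\cite{Tang19}.

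\subsection{Notations, problem definition, and main results}

We write $M(i,\cdot)$, $M(\cdot,j)$, $M^\dag$ and $M^+$ for a row, a column, the conjugate transpose and the pseudo-inverse of a matrix $M$. Its spectral and Frobenius norms are $\norm{M}$ and $\norm{M}_F$. The standard basis vectors are $e_j$. A nonzero vector $v$ defines the distribution $\D_v(j)=|v(j)|^2/\norm{v}^2$. For a random vector $v$, let $\rms{v}=(\E\norm{v}^2)^{1/2}$.

The input is a matrix $A\in\bbc^{m\times n}$ of rank $k\ge1$ and a nonzero vector $b\in\bbc^m$, with the access described in Assumptions~\ref{as:m} and~\ref{as:v}. We are also given a lower bound $\sigma>0$ on the nonzero singular values of $A$. From now on, let
\[
\kappa_F=\frac{\norm{A}_F}{\sigma},\qquad x=A^+b,\qquad r=b-Ax,\qquad \Lambda^2=\norm{x}^2+\frac{\norm{r}^2}{\sigma^2}.
\]
Then $k\le\kappa_F^2$ and $\Lambda\le\norm{b}/\sigma$. If $\sigma$ is tight, then $\kappa_F^2\le k\kappa^2$. When $x\neq0$, we let $\eta$ be a given upper bound on $\Lambda/\norm{x}$. For a consistent system, $\Lambda=\norm{x}$ and we can take $\eta=1$. In the theorems, $\tO$ hides factors polylogarithmic in $\kappa_F$ and in $\Lambda/\epsilon$ (Theorem~\ref{thm:query}) or $\eta/\epsilon$ (elsewhere).

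Our first theorem is about estimating one entry.

\begin{theorem}\label{thm:query}
There is an algorithm that takes an index $j$, $\epsilon>0$ and $\delta\in(0,1/2)$ and, with probability at least $1-\delta$, returns $x(j)$ to additive error $\epsilon$ within time
\[
\tO\left(\kappa_F^4+\frac{\kappa_F^2\Lambda^2}{\epsilon^2}\right)\log\frac1\delta .
\]
The algorithm need not know $\Lambda$.
\end{theorem}

The second theorem, on sampling, is our main result.

\begin{theorem}\label{thm:sample}
Let $x\ne0$ and $\epsilon\in(0,1/2)$. There is an algorithm whose output distribution is within total variation distance $\epsilon$ of $\D_x$ and whose expected running time is
\[
O\left(\eta^2\kappa_F^4\;\polylog\frac{\eta\kappa_F}{\epsilon}\right).
\]
Every run of the algorithm ends within time $\tO(\eta^2\kappa_F^4/\epsilon)$.
\end{theorem}

The method also improves the problem studied in~\cite{SM22,CKR25}, where a reusable description of a single approximate solution is wanted.

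\begin{theorem}\label{thm:desc}
Let $x\neq0$ and $\epsilon\in(0,1/2)$, and let a number $\bar k$ with $k\le\bar k\le\kappa_F^2$ be given. In time $\tO(\kappa_F^4+\eta^2\bar k\kappa_F^2/\epsilon^2)$ one can build a description of a vector $X$ such that the following holds with probability at least $9/10$: $\norm{X-x}\le\epsilon\norm{x}$, each entry of $X$ can be computed in time $\tO(\kappa_F^2)$, and each exact sample from $\D_X$ takes expected time $\tO(\kappa_F^2)$.
\end{theorem}

The last theorem shows that the dependence on $\epsilon$ in Theorems~\ref{thm:query} and~\ref{thm:sample} is optimal up to logarithmic factors.

\begin{theorem}\label{thm:lower}
Let $\kappa_F\ge10$ and let $\epsilon$ be smaller than an absolute constant. Consider algorithms that work for all consistent rank-$3$ systems with parameter $\kappa_F$, in all dimensions, and count their accesses to the input.
\begin{enumerate}
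\item Estimating a given entry of $x$ to within $\epsilon\norm{x}$ with probability $2/3$ takes $\Omega(\kappa_F^2/\epsilon^2)$ accesses.
\item Sampling within distance $\epsilon$ of $\D_x$ takes $\Omega(\kappa_F^2\log(1/\epsilon))$ accesses in expectation on some input.
\item Sampling within distance $\epsilon$ of $\D_x$ takes $\Omega(\kappa_F^2/(\epsilon\log(1/\epsilon)))$ accesses in the worst case.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item The lower bound of~\cite{CHKO26} holds in a model that gives at least as much access as ours, and it extends to expected time by cutting off long runs. So the exponent of $\kappa_F$ in Theorem~\ref{thm:sample} cannot be lowered. We do not prove that the term $\kappa_F^4$ is needed in Theorem~\ref{thm:query}, and better bounds may exist when $k\ll\kappa_F^2$.
\item In Theorem~\ref{thm:sample}, the output distribution and the expected time refer to all the coins of the algorithm, on an arbitrary fixed input. There is no additional failure probability. Independent samples come from independent runs.
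\item As in~\cite{CLW18,SM22,CKR25}, all nonzero singular values must be at least $\sigma$. We do not treat the thresholded inverses of~\cite{CGL22,BT24}.
\end{enumerate}

\subsection{Outline of the algorithms}

\paragraph{Subsampling from $A$.} Like~\cite{CLW18}, we start from the submatrix of Frieze, Kannan, and Vempala~\cite{FKV04}. We give it only $\tO(\kappa_F^2)$ rows and columns, which makes it accurate to a constant factor (compare~\cite{CCH22}). It serves as a preconditioner, in the spirit of~\cite{RT08}, and is applied by the randomized Kaczmarz method~\cite{SV09}.

\paragraph{Estimating $x$ almost without bias.} We run two preconditioned iterations. The first removes the part of $b$ outside the range of $A$, as in~\cite{ZF13}, and the second solves the remaining system. Each step replaces a long vector by a sparse random vector with essentially the same mean, an idea used for example in~\cite{LW17}. The iterations are linear, so this adds noise but almost no bias. We sample coordinates according to the \emph{current iterate}, which makes the noise small in every direction. That takes about $\kappa_F^2$ samples from a combination of about $\kappa_F^2$ rows. With the usual rejection sampler they would cost $\tO(\kappa_F^6)$. Lemma~\ref{lem:tree} lowers this to $\tO(\kappa_F^4)$.

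\paragraph{Sampling from and querying $x$.} A query is answered by reading one entry of an estimate. To sample, we use a crude estimate to find numbers $\phi_j$ that bound almost all $|x(j)|$, and we propose $j$ with probability proportional to $\phi_j^2$. We must then accept with probability proportional to $|\mu|^2$, where $\mu=x(j)/\phi_j$ is known only through noisy estimates. This is a Bernoulli factory problem. It has no exact classical solution even for $\pm1$-valued estimates, because $\mu^2$ has a zero inside $[-1,1]$~\cite{KO94,DJR15}. Lemma~\ref{lem:coin} solves it approximately. It asks for accuracy $2^{-\ell}$, at a cost proportional to $4^\ell$, with probability at most $4^{-\ell}$. Such random accuracy levels are familiar from unbiased Monte Carlo estimation~\cite{RG15}. Here we must also keep the estimate between $0$ and $1$.

\section{Sampling assumptions and data structure}

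We use the operations provided by the data structure in~\cite{CLW18}.

\begin{assumption}\label{as:m}
We can read any entry $A(i,j)$, any row norm $\norm{A(i,\cdot)}$, and $\norm{A}_F$. We can draw a row index $i$ with probability $P_i=\norm{A(i,\cdot)}^2/\norm{A}_F^2$, and we can draw from $\D_{A(i,\cdot)}$ for any nonzero row.
\end{assumption}

\begin{assumption}\label{as:v}
We can read any entry of $b$ and the norm $\norm{b}$, and we can draw from $\D_b$.
\end{assumption}

Each of these accesses takes unit time, as do exact operations on real numbers and drawing a uniform number in $[0,1]$. The binary trees of~\cite{KP17} implement each access in time $O(\log^2(mn))$, and with that implementation our bounds are multiplied by this factor. A Poisson variable of mean $\lambda$ can be drawn in expected time $O(1+\lambda)$.

Dividing $A$, $b$ and $\sigma$ by $\norm{A}_F$ does not change $x$, $\kappa_F$ or $\Lambda$. Except in Subsection~\ref{sec:lower}, we therefore assume $\norm{A}_F=1$ and write
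\[
K=\kappa_F^2=1/\sigma^2,\qquad \beta=\norm{b}/\sigma .
\]
Since $\norm{b}^2=\norm{Ax}^2+\norm{r}^2$, we have
\begin{equation}\label{eq:scales}
\norm{b}\le\Lambda\le\beta\le\sqrt K\,\Lambda .
\end{equation}

\section{Technical lemmas}

We first describe the kind of noise that our iterations produce, and then give three sampling routines.

\subsection{Concentration of random vectors}

Call a random vector $M$ a \emph{$\tau$-noise} if
\[
\E\exp(\re w^\dag M)\le\exp(\tau^2\norm{w}^2)\qquad\text{whenever }\norm{w}\le1/\tau .
\]

\begin{lemma}\label{lem:noise}
\begin{enumerate}
\item If $M$ is a $\tau$-noise and $w$ is a unit vector, then $\E M=0$, $\E|w^\dag M|^2\le4\tau^2$, and $\Pr[|w^\dag M|>2t\tau]\le11e^{-t}$ for $t>0$. If $M$ lies in a fixed subspace of dimension $k$, then $\rms{M}\le2\sqrt k\,\tau$.
\item Let $M_1,\dots,M_L$ be generated in order, with $M_t$ a $\tau_t$-noise conditionally on the past. Let $B_t$ be fixed matrices with $\sum_t\norm{B_t}\tau_t\le\tau$. Then $\sum_tB_tM_t$ is a $\tau$-noise.
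\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=\re w^\dag M$. Expanding $\E e^{\theta Y}\le e^{\theta^2\tau^2}$ at $\theta=0$ gives $\E Y=0$ and $\E Y^2\le2\tau^2$. Markov's inequality at $\theta=1/\tau$ gives $\Pr[Y>t\tau]\le e^{1-t}$. Apply these facts to $\pm w$ and $\pm\mathrm{i}w$. The bound on $\rms{M}$ follows by summing over an orthonormal basis.

For statement 2, if $\norm{w}\le1/\tau$, then $\norm{B_t^\dag w}\le1/\tau_t$. Taking conditional expectations from the last step to the first bounds the exponential moment by $\exp(\sum_t\tau_t^2\norm{B_t}^2\norm{w}^2)\le\exp(\tau^2\norm{w}^2)$.
\end{proof}

The next lemma sparsifies a vector so that the noise, seen from a fixed subspace, is small in all directions.

\begin{lemma}\label{lem:poisson}
Let $\Pi$ be an orthogonal projector, $h$ a vector, $\tau>0$ and $\gamma\in[0,1)$. Let $\ell_i\ge\norm{\Pi e_i}^2$ and $\lambda_i=|h(i)|^2/\tau^2+\ell_i$. Let $N_i$ be independent Poisson variables with means $\lambda_i'\in[(1-\gamma)\lambda_i,\lambda_i]$, and put
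\[
\hat h=\sum_{i:\lambda_i>0}\frac{N_ih(i)}{\lambda_i}\,e_i .
\]
Then $\norm{\E\hat h-h}\le\gamma\norm{h}$, and $\Pi(\hat h-\E\hat h)$ is a $\tau$-noise.
\end{lemma}

\begin{proof}
The first claim holds coordinate by coordinate. For the second, let $\norm{w}\le1/\tau$, $v=\Pi w$ and $a_i=\re(\overline{v(i)}h(i))/\lambda_i$. We have $|v(i)|\le\sqrt{\ell_i}\norm{w}$ and $\lambda_i\ge2|h(i)|\sqrt{\ell_i}/\tau$, so $|a_i|\le1/2$. Hence
\[
\ln\E\exp\bigl(\re v^\dag(\hat h-\E\hat h)\bigr)=\sum_i\lambda_i'(e^{a_i}-1-a_i)\le\sum_i\lambda_ia_i^2\le\sum_i\frac{|v(i)|^2|h(i)|^2}{\lambda_i}\le\tau^2\norm{w}^2. \qedhere
\]
\end{proof}

\subsection{Sampling techniques}

A \emph{trial} is a random procedure that returns either an index or nothing. Tang's sampler for a sum of $p$ vectors~\cite{Tang19} reads all $p$ vectors in every trial. We apply its two-vector case along a binary tree, so that most trials end early. Keeping a sample correct through a sequence of small changes is reminiscent of gate-by-gate circuit simulation~\cite{BGL22}.

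\begin{lemma}\label{lem:tree}
Let $p\ge2$ be a power of two, and let $a_1,\dots,a_p\in\bbc^n$ be vectors, each either zero or accessible as in Assumption~\ref{as:v}. Let $u=\sum_ta_t$ and $Z=\sum_t\norm{a_t}^2>0$. After $O(p)$ preprocessing, we can run trials with independent outcomes, each of which returns $j$ with probability exactly $|u(j)|^2/(pZ)$. A trial takes time $O(p)$ in the worst case and $O(\log p+\norm{u}^2/Z)$ in expectation.
\end{lemma}

\begin{proof}
Place the vectors in uniformly random order at the leaves of a complete binary tree. For a node $\nu$, let $u_\nu$ be the sum of the vectors below it. A trial starts at the leaf of $a_t$ with probability $\norm{a_t}^2/Z$ and draws $j$ from $\D_{a_t}$. At a node $\nu$ with sibling $\nu'$, it computes $u_\nu(j)$ and $u_{\nu'}(j)$ and moves to the parent with probability
\[
\frac{|u_\nu(j)+u_{\nu'}(j)|^2}{2\,(|u_\nu(j)|^2+|u_{\nu'}(j)|^2)}\le1 .
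\]
Otherwise it returns nothing. If it reaches the root, it returns $j$.

We claim that a node $\nu$ of height $h$ is visited with index $j$ with probability $|u_\nu(j)|^2/(2^hZ)$. This is clear for leaves. Visits to two siblings are disjoint events, and multiplying the sum of their probabilities by the displayed ratio gives the claim for the parent. At the root we get the stated distribution, whatever the order of the leaves.

Choosing the leaf costs $O(\log p)$, and a visit at height $h$ costs $O(2^h)$. Given the order, the expected cost is therefore $O(\log p+\sum_\nu\norm{u_\nu}^2/Z)$. Two different leaves lie below the same node of height $h$ with probability $(2^h-1)/(p-1)$, so
\[
\E\sum_{\nu\text{ of height }h}\norm{u_\nu}^2=Z+\frac{2^h-1}{p-1}\bigl(\norm{u}^2-Z\bigr)\le Z+\frac{2^h}{p}\norm{u}^2 .
\]
Summing over $h=0,\dots,\log_2p$ finishes the proof.
\end{proof}

If $u\ne0$, repeating trials until one succeeds gives an exact sample from $\D_u$. By Wald's identity, applied for each order of the leaves, the expected time is
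\begin{equation}\label{eq:exact}
O\bigl(p+(p\log p)\,Z/\norm{u}^2\bigr).
\end{equation}

We also need to sample from combinations of columns, although we cannot sample within a column. Here we use the row norms and discard most candidates after a cheap estimate.

\begin{lemma}\label{lem:lazy}
Let $p\ge2$ and $0<\gamma\le1/p$. Let $C\in\bbc^{m\times p}$ be a matrix whose entries can be read in constant time and which satisfies $\norm{C(i,\cdot)}^2\le2P_i$ for all $i$. Given $z\in\bbc^p$, let $h=b-Cz$ and $B=\norm{b}^2+\norm{z}^2$. After $O(p)$ preprocessing, we can run independent trials, each of which returns $i$ with a probability between $(1-\gamma)|h(i)|^2/(4B)$ and $|h(i)|^2/(4B)$. The expected time of a trial is $O(\log^2p\,\log(1/\gamma)+p\norm{h}^2/B)$.
\end{lemma}

\begin{proof}
Let $B_i=|b(i)|^2+P_i\norm{z}^2$. Then $\sum_iB_i=B$ and $|h(i)|^2\le4B_i$. For $t$ drawn from $\D_z$, the variable $b(i)-C(i,t)\norm{z}^2/\overline{z(t)}$ has mean $h(i)$ and variance at most $2B_i$. (If $z=0$, use $b(i)$.)

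A trial draws $i$ with probability $B_i/B$, which is a mixture of $\D_b$ and $P$. It draws $\omega$ uniformly from $[0,1]$ and sets $\theta=2\sqrt{\omega B_i}$. If $\omega>1/p$, it estimates $h(i)$ to within $\theta/3$, with failure probability $\gamma$, by the median of means of $O(\log(1/\gamma)/\omega)$ copies of the variable above. It returns nothing if this estimate has modulus less than $2\theta/3$. In all remaining cases, it computes $h(i)$ exactly in time $O(p)$ and returns $i$ if $|h(i)|\ge\theta$.

Given $i$, the event $|h(i)|\ge\theta$ has probability $|h(i)|^2/(4B_i)$. On this event, $i$ is returned unless the estimate fails. This proves the claim about the output. The estimate has expected cost $O(\log^2p\,\log(1/\gamma))$, since a draw from $\D_z$ costs $O(\log p)$ and $\int_{1/p}^1d\omega/\omega=\ln p$. The exact computation takes place only if $\omega\le1/p$, or the estimate fails, or $|h(i)|\ge\theta/3$. Together these have probability at most $2/p+9\norm{h}^2/(4B)$.
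\end{proof}

Call a complex random variable $Y$ an \emph{$(s,\delta)$-estimate} of $\mu$ if
\[
|\E Y-\mu|\le\delta s,\qquad \E|Y-\mu|^2\le s^2,\qquad \Pr[\,|Y-\mu|>s/4\,]\le\delta .
\]
The following lemma is the source of the polylogarithmic dependence on the precision.

\begin{lemma}\label{lem:coin}
Let $\delta\in(0,1/2)$ and $T\ge1$. Suppose that for each $s\in[\sqrt\delta/2,1]$ we can draw independent copies of an $(s,\delta)$-estimate of $\mu$, each in expected time at most $T/s^2$. Then there is a test that runs in expected time $O(T\log(1/\delta))$ and, if $|\mu|\le1$, accepts with probability $|\mu|^2/9+O(\sqrt\delta)$.
\end{lemma}

\begin{proof}
Let $J=\lceil\log_4(1/\delta)\rceil$. The test goes through levels $\ell=0,\dots,J$. At level $\ell$, it sets $s=2^{-\ell}$ and draws an $(s,\delta)$-estimate $Y_\ell$.
\begin{itemize}
\item If $|Y_\ell|\ge s$, it draws two new $(s,\delta)$-estimates $Y',Y''$ and computes $R=\re(Y'\overline{Y''})$. Let $\tilde R$ be the point of $[0,9s^2]$ nearest to $R$. The test accepts with probability $\tilde R/(9s^2)$ and otherwise rejects.
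\item If $|Y_\ell|<s$ and $\ell<J$, it goes to the next level with probability $1/4$ and otherwise rejects. If $|Y_\ell|<s$ and $\ell=J$, it rejects.
\end{itemize}
Level $\ell$ is reached with probability at most $4^{-\ell}$ and then has expected cost $O(4^\ell T)$. This gives the time bound for every $\mu$.

Now let $|\mu|\le1$. Think of $Y_0,\dots,Y_J$ as drawn in advance. Let $\ell^*$ be the first level with $|Y_\ell|\ge2^{-\ell}$, or $\infty$ if there is none. Given $\ell^*=\ell<\infty$, the test reaches level $\ell$ with probability $4^{-\ell}=s^2$, so it accepts with probability $\E\tilde R/9$. Outside an event of probability $(J+1)\delta=O(\sqrt\delta)$, every $Y_\ell$ is within $2^{-\ell}/4$ of $\mu$. Then one of the following two cases holds.

In the first case, $\ell^*=\infty$ and $|\mu|\le\frac54 2^{-J}$. The test rejects, and $|\mu|^2\le2\delta$.

In the second case, $s=2^{-\ell^*}$ satisfies $\frac34s\le|\mu|\le\frac52s$. The upper bound comes from level $\ell^*-1$, or from $|\mu|\le1$ if $\ell^*=0$. The estimates $Y',Y''$ are independent of each other and of $Y_0,\dots,Y_J$, so
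\[
\E R=|\E Y'|^2=|\mu|^2+O(\delta),\qquad \E R^2\le(\E|Y'|^2)^2\le16 .
\]
With probability at least $1-2\delta$, both are within $s/4\le|\mu|/3$ of $\mu$. When that happens,
\[
0\le\bigl(1-\tfrac23-\tfrac19\bigr)|\mu|^2\le R\le\bigl(\tfrac{11}{4}s\bigr)^2\le9s^2,
\]
and so $\tilde R=R$. Since always $|\tilde R-R|\le|R|$, the Cauchy--Schwarz inequality gives $|\E\tilde R-\E R|\le4\sqrt{2\delta}$.

In both cases, the conditional probability of acceptance is $|\mu|^2/9+O(\sqrt\delta)$.
\end{proof}

\section{Sampling a small submatrix}

Algorithm~\ref{alg:sub} is the subsampling procedure of~\cite{FKV04}, with a sample size that depends only on $K$ and a failure probability. We call its output the \emph{sketch}. Only $W$, the sampled indices and their weights are stored. This is enough to read any entry of $S$ or $C$ in constant time.

\begin{algorithm}[ht]
\Input{$A$ as in Assumption~\ref{as:m}, and $\delta\in(0,1/2)$}
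Let $p$ be the least power of two with $p\ge96K\ln(4K/\delta)$\;
Draw $i_1,\dots,i_p$ independently from $P$. Let $\Phi$ be the $p\times m$ matrix with rows $e_{i_t}^\dag/\sqrt{pP_{i_t}}$, and let $S=\Phi A$\;
Draw $j_1,\dots,j_p$ independently from the distribution $Q_j=\norm{S(\cdot,j)}^2$. Let $\Psi$ be the $p\times n$ matrix with rows $e_{j_t}^\dag/\sqrt{pQ_{j_t}}$, and let $C=A\Psi^\dag$\;
Compute the $p\times p$ matrix $W=\Phi A\Psi^\dag$ and its row and column norms\;
\caption{Subsampling\label{alg:sub}}
\end{algorithm}

Every row of $S$ and every column of $W$ has squared norm $1/p$, so $\norm{S}_F=\norm{W}_F=1$. To draw from $Q$, we pick $t$ uniformly and draw from $\D_{A(i_t,\cdot)}$. Evaluating one $Q_j$ takes time $O(p)$, and the whole algorithm takes time $O(p^2)$.

Let $A=U\Sigma V^\dag$ be a singular value decomposition with $\Sigma$ invertible of order $k$. Put $\Pi_U=UU^\dag$, $\Pi_V=VV^\dag$, $F=\Phi U$ and $G=\Psi V$. The sketch is \emph{good} if
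\[
\norm{F^\dag F-I}\le\tfrac14\qquad\text{and}\qquad\norm{G^\dag G-I}\le\tfrac14 .
\]
The goal of this section is the following lemma. Throughout the section, $\tO$ hides factors polylogarithmic in $K$, $1/\delta$ and $2+\Lambda/\tau$.

\begin{lemma}\label{lem:key}
Fix a good sketch. There is a procedure $\Est(\tau)$ that takes $\tau>0$, runs in expected time $\tO(K^2+K\Lambda^2/\tau^2)$, and returns $y\in\range(W)$ such that $X=S^\dag y$ has the following property. For every fixed $w\in\bbc^n$, the number $w^\dag X$ is a $(\tau\norm{\Pi_Vw},\delta)$-estimate of $w^\dag x$. In particular,
\begin{equation}\label{eq:whole}
\Pr\bigl[\norm{X-x}>\sqrt k\,\tau/4\bigr]\le k\delta .
\end{equation}
\end{lemma}

The proof needs some properties of the sketch and two subroutines. We use the matrix Chernoff bound~\cite[Theorem 1.1]{Tro12} in the following form. If independent positive semidefinite $k\times k$ matrices have norm at most $R$ and their sum has mean $I$, then the sum is within $1/4$ of $I$ in spectral norm, except with probability at most $2ke^{-1/(48R)}$.

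\begin{lemma}\label{lem:sketch}
The sketch is good with probability at least $1-\delta$. A good sketch has the following properties.
\begin{enumerate}
\item $\norm{\Pi_Ue_i}^2\le KP_i$, $\norm{\Pi_Ve_j}^2\le2KQ_j$, $\norm{C(i,\cdot)}^2\le2P_i$, and $\norm{W^+}^2\le2K$.
\item $\range(W)=\range(S)$ and $\range(W^\dag)=\range(C^\dag)$. For $y\in\range(W)$ and $z\in\range(W^\dag)$,
\[
\norm{y}^2\le2K\norm{S^\dag y}^2,\qquad \norm{z}^2\le2\norm{A^+Cz}^2,\qquad \tfrac34\norm{S^\dag y}^2\le\norm{W^\dag y}^2\le\tfrac54\norm{S^\dag y}^2 .
\]
\item The matrices $H_U=C(W^\dag W)^+C^\dag$ and $H_V=S^\dag(WW^\dag)^+S$ have norm at most $4/3$, and satisfy $\norm{\Pi_U-H_U}\le1/3$ and $\norm{\Pi_V-H_V}\le1/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $U=AV\Sigma^{-1}$ we get $\norm{U(i,\cdot)}^2\le KP_i$. So $F^\dag F$ is a sum of independent positive semidefinite matrices of norm at most $K/p$, and it has mean $I$. Suppose that $\norm{F^\dag F-I}\le1/4$. Then $V^\dag=\Sigma^{-1}F^+S$, so $\norm{V(j,\cdot)}^2\le\frac43KQ_j$. Conditionally on the sampled rows, $G^\dag G$ is therefore a sum of the same kind, with terms of norm at most $2K/p$. The total failure probability is at most $4Ke^{-p/(96K)}\le\delta$.

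For a good sketch, all $k$ squared singular values of $F$ and of $G$ lie in $[3/4,5/4]$. The rest of statements 1 and 2 now follows from the factorizations
\[
S=F\Sigma V^\dag,\quad C=U\Sigma G^\dag,\quad W=F\Sigma G^\dag,\quad W^+=(G^\dag)^+\Sigma^{-1}F^+,\quad A^+C=VG^\dag .
\]
They also give $W^+S=G(G^\dag G)^{-1}V^\dag$, and hence $H_V=(W^+S)^\dag(W^+S)=V(G^\dag G)^{-1}V^\dag$. In the same way, $H_U=U(F^\dag F)^{-1}U^\dag$. The eigenvalues of both inverses lie in $[4/5,4/3]$, which proves statement 3.
\end{proof}

Computing $W^+$ would take too long, but we only need to apply it to a few vectors.

\begin{lemma}\label{lem:solve}
Fix a good sketch and $\gamma\in(0,1/2)$. Given $c\in\range(W)$, a procedure $\textsc{Solve}(W,c)$ runs in time $O(Kp\log(K/\gamma))$ and returns $y\in\range(W)$ with $\rms{y-(WW^\dag)^+c}\le\gamma\norm{c}$. The same holds with $W^\dag$ in place of $W$.
\end{lemma}

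\begin{proof}
We use the method of Strohmer and Vershynin~\cite{SV09}. Start from $z=0$. In each step, pick a row of $W$ with probability equal to its squared norm, and project $z$ onto the solution set of the corresponding equation of $Wz=c$. A step takes time $O(p)$. The error $d=z-W^+c$ stays in $\range(W^\dag)$, and a step lowers $\norm{d}^2$ in expectation by $\norm{Wd}^2\ge\norm{d}^2/(2K)$. So $O(K\log(1/\gamma'))$ steps give $\rms{z-W^+c}\le\gamma'\norm{W^+c}$.

Next, solve the consistent system $W^\dag y=z$ in the same way. Then $y\in\range(W)$ and
\[
\rms{y-(W^\dag)^+W^+c}\le\gamma'\norm{W^+}\rms{z}+\norm{W^+}\rms{z-W^+c}\le6K\gamma'\norm{c}.
\]
Take $\gamma'=\gamma/(6K)$.
\end{proof}

The second subroutine carries out the sparsification of Lemma~\ref{lem:poisson}.

\begin{lemma}\label{lem:sparse}
Fix a good sketch, a level $\tau>0$, and $0<\gamma\le1/p$.
\begin{enumerate}
\item Given $y\in\range(W)$, let $u=S^\dag y$. In expected time $\tO(K^2+K\norm{u}^2/\tau^2)$, we can compute $S\hat u$ for a random vector $\hat u$ such that $u-\Pi_V\hat u$ is a $\tau$-noise.
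\item Given $z\in\bbc^p$, let $h=b-Cz$. In expected time
\[
\tO\bigl(K^2+(\norm{b}^2+\norm{z}^2+K\norm{h}^2)/\tau^2\bigr)\log(1/\gamma),
\]
we can compute $C^\dag\hat h$ for a random vector $\hat h$ such that $\norm{\E\hat h-h}\le\gamma\norm{h}$ and $\Pi_U(\hat h-\E\hat h)$ is a $\tau$-noise.
\end{enumerate}
\end{lemma}

\begin{proof}
For statement 1, we may assume $y\ne0$. Apply Lemma~\ref{lem:tree} to $a_t=y(t)S(t,\cdot)^\dag$, for which $pZ=\norm{y}^2$. Run a Poisson number of trials with mean $\norm{y}^2/\tau^2$. Independently, take a Poisson number of draws from $Q$ with mean $2K$. The numbers of times that the indices $j$ appear are independent Poisson variables with means $\lambda_j=|u(j)|^2/\tau^2+2KQ_j$. Define $\hat u$ as in Lemma~\ref{lem:poisson}, which applies with $\gamma=0$ by Lemma~\ref{lem:sketch}.

The trials take expected time $O(p+(\norm{y}^2\log p+p\norm{u}^2)/\tau^2)$, and $\norm{y}^2\le2K\norm{u}^2$. The expected number of indices obtained is $\norm{u}^2/\tau^2+2K$. For each of them, we compute $u(j)$, $\lambda_j$ and the contribution to $S\hat u$ in time $O(p)$.

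For statement 2, use trials from Lemma~\ref{lem:lazy} and draws from $P$, in Poisson numbers with means $4B/\tau^2$ and $K$. Lemma~\ref{lem:poisson} applies with $\ell_i=KP_i$, and the time is counted in the same way.
\end{proof}

Algorithm~\ref{alg:est} combines these subroutines. Its noise level starts high and is halved in each step. This keeps the early steps cheap even though their errors are large.

\begin{algorithm}[ht]
\Input{a sketch with parameter $\delta$, the vector $b$ as in Assumption~\ref{as:v}, and $\tau>0$}
Set $\tau_*=\dfrac{\tau}{256\ln(22/\delta)}$, $\gamma=\dfrac{\delta}{2000\,p\,(1+\beta/\tau_*)}$, $L=\lceil\log_2(1/\gamma)\rceil$, and $\tau_t=2^{L-t}\tau_*$\;
Set $z_0=y_0=0\in\bbc^p$\;
\For{$t=0,\dots,L-1$}{
Sparsify $h_t=b-Cz_t$ at level $\sigma\tau_t$ by statement 2 of Lemma~\ref{lem:sparse}\;
$z_{t+1}=z_t+\textsc{Solve}(W^\dag,\,C^\dag\hat h_t)$\;}
\For{$t=0,\dots,L-1$}{
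Sparsify $u_t=S^\dag y_t$ at level $\tau_t$ by statement 1 of Lemma~\ref{lem:sparse}\;
$y_{t+1}=y_t+\textsc{Solve}(W,\,Wz_L-S\hat u_t)$\;}
Output $y_L$\;
\caption{$\Est(\tau)$\label{alg:est}}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By statement 2 of Lemma~\ref{lem:sketch}, every input to \textsc{Solve} is in the required range. Hence $z_t\in\range(W^\dag)$ and $y_t\in\range(W)$. With $\delta'=\delta/2000$, the parameters satisfy
\begin{equation}\label{eq:par}
\gamma\beta\le\delta'\tau_*,\qquad\gamma\sqrt K\le\delta',\qquad 3^{-L}\le\gamma,\qquad\tau_0\ge\beta+\tau_* .
\end{equation}
We first show that the errors in both loops obey a recurrence of the form
\begin{equation}\label{eq:rec}
d_{t+1}=(\Pi-H)d_t+HM_t+f_t,\qquad \rms{f_t}\le6\gamma\bigl(\beta+\rms{d_t}+\rms{M_t}\bigr).
\end{equation}
Here $(\Pi,H)$ is $(\Pi_U,H_U)$ or $(\Pi_V,H_V)$, and $M_t\in\range(\Pi)$ is a $\tau_t$-noise conditionally on the past.

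In the first loop, let $d_t=(Cz_t-Ax)/\sigma$, so that $h_t=r-\sigma d_t$. By Lemma~\ref{lem:sparse},
\[
\Pi_U\hat h_t=\sigma(-d_t+M_t+g_t),\qquad\norm{g_t}\le\gamma(\beta+\norm{d_t}).
\]
Let $\zeta_t$ be the error made by \textsc{Solve}. Then $Cz_{t+1}=Cz_t+H_U\hat h_t+C\zeta_t$, which is the recurrence with $f_t=H_Ug_t+C\zeta_t/\sigma$. Since $C^\dag=C^\dag\Pi_U$ and $\norm{C}^2\le2$, Lemma~\ref{lem:solve} gives $\rms{C\zeta_t/\sigma}\le2\gamma\rms{-d_t+M_t+g_t}$. The bound on $f_t$ follows.

In the second loop, let $x'=A^+Cz_L=x+\sigma A^+d_L$ and $d_t'=u_t-x'$. Let $M_t'=u_t-\Pi_V\hat u_t$. Since $Wz_L=Sx'$ and $S=S\Pi_V$, the input to \textsc{Solve} is $S(M_t'-d_t')$. So the recurrence holds for $d_t'$ and $M_t'$, with $f_t'=S^\dag\zeta_t'$ for the solver error $\zeta_t'$. The bound on $f_t'$ follows from $\norm{S}\le1$.

Next we solve~\eqref{eq:rec}, assuming that $\rms{d_0}\le\beta+20\sqrt K\tau_*$. We claim that
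\begin{equation}\label{eq:size}
\rms{d_t}\le20\sqrt K\,\tau_t\qquad(0\le t\le L).
\end{equation}
For $t=0$, this follows from~\eqref{eq:par}. Suppose it holds for $t$. Lemma~\ref{lem:noise} gives $\rms{M_t}\le2\sqrt K\tau_t$, so $\rms{f_t}\le138\delta'\tau_t$. Therefore
\[
\rms{d_{t+1}}\le\bigl(\tfrac{20}{3}+\tfrac83+138\delta'\bigr)\sqrt K\tau_t\le10\sqrt K\tau_t=20\sqrt K\tau_{t+1}.
\]
The assumption holds in the first loop because $\norm{d_0}=\norm{Ax}/\sigma\le\beta$. It then holds in the second loop, because $\norm{\sigma A^+}\le1$ gives $\rms{d_0'}\le\norm{x}+\rms{d_L}$.

Unrolling~\eqref{eq:rec}, with $D=\Pi-H$, we obtain
\[
d_L=\sum_{t<L}D^{L-1-t}HM_t+\Bigl(D^Ld_0+\sum_{t<L}D^{L-1-t}f_t\Bigr).
\]
We have $\sum_{t<L}3^{-(L-1-t)}\tau_t\le6\tau_*$. So the coefficients in the first sum satisfy $\sum_t\norm{D^{L-1-t}H}\tau_t\le8\tau_*$, and the term in parentheses has rms norm at most $(21+6\cdot138)\delta'\tau_*\le\delta\tau_*/2$. Now $X-x=\sigma A^+d_L+d_L'$, and all coefficient matrices are fixed by the sketch. Statement 2 of Lemma~\ref{lem:noise}, applied to all $2L$ steps, gives
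\[
X-x=M+R,\qquad M\text{ a }16\tau_*\text{-noise},\qquad\rms{R}\le\delta\tau_* .
\]

Since $X-x\in\range(V)$, we may replace $w$ by $\Pi_Vw$, and by scaling we may assume that it is a unit vector. By Lemma~\ref{lem:noise}, $w^\dag(X-x)$ has mean of modulus at most $\delta\tau_*\le\delta\tau$ and second moment at most $(33\tau_*)^2\le\tau^2$. The tail bound in that lemma, at $t=\ln(22/\delta)$, gives $\Pr[|w^\dag M|>\tau/8]\le\delta/2$. Markov's inequality gives $\Pr[\norm{R}>\tau/8]\le\delta/2$. So $w^\dag X$ is a $(\tau,\delta)$-estimate of $w^\dag x$. A union bound over the columns of $V$ gives~\eqref{eq:whole}.

It remains to bound the time. We have
\[
\norm{z_t}^2\le2(\norm{x}+\norm{d_t})^2,\qquad K\norm{h_t}^2=K\norm{r}^2+\norm{d_t}^2,\qquad\norm{u_t}\le\norm{x}+\norm{d_L}+\norm{d_t'} .
\]
By~\eqref{eq:scales} and~\eqref{eq:size}, each of $\norm{b}^2$, $\norm{z_t}^2$, $K\norm{h_t}^2$ and $\norm{u_t}^2$ has expectation $O(\Lambda^2+K\tau_t^2)$. By Lemmas~\ref{lem:solve} and~\ref{lem:sparse}, step $t$ of either loop takes expected time
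\[
\tO\bigl(K^2+K(\Lambda^2+K\tau_t^2)/\tau_t^2\bigr)=\tO(K^2+K\Lambda^2/\tau^2).
\]
By~\eqref{eq:scales}, both $L$ and $\log(1/\gamma)$ are absorbed in $\tO$.
\end{proof}

\section{Main algorithms and proofs of main theorems}

The query algorithm is a direct application of Lemma~\ref{lem:key}.

\begin{proof}[Proof of Theorem~\ref{thm:query}]
One run builds a sketch with parameter $1/100$, calls $\Est(\epsilon)$, and computes $X(j)=S(\cdot,j)^\dag y$ in time $O(p)$. Call the run successful if $|X(j)-x(j)|\le\epsilon/4$ and the call takes at most $100$ times the bound of Lemma~\ref{lem:key}. By Lemmas~\ref{lem:key} and~\ref{lem:sketch} and Markov's inequality, this has probability at least $0.97$.

Interleave $O(\log(1/\delta))$ independent runs until $90\%$ of them have finished. Output the median of the real parts plus $\mathrm{i}$ times the median of the imaginary parts. By Hoeffding's inequality, at least $90\%$ of all runs are successful with probability at least $1-\delta$. In that case, the algorithm stops within the stated time. Moreover, most finished runs are successful, so each median has error at most $\epsilon/4$.
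\end{proof}

For sampling, we first need the order of magnitude of $\norm{x}$.

\begin{lemma}\label{lem:norm}
Let $x\neq0$, fix a good sketch, and let $\bar k\in[k,K]$ be given. There is a procedure that, on an event $\mathcal E$ of probability $1-O(K\delta\log(2K\eta))$, returns a number $\xi$ with $\xi\le\norm{x}\le6\xi$. Its running time $T$ satisfies $\E[T\mathbf 1_{\mathcal E}]=O\bigl((K^2+\eta^2\bar kK)\,\polylog(K\eta/\delta)\bigr)$.
\end{lemma}

\begin{proof}
For $\xi=\beta,\beta/2,\beta/4,\dots$, compute $y=\Est(\xi/\sqrt{\bar k})$, and return $\xi$ as soon as $\norm{W^\dag y}\ge2\xi$. By~\eqref{eq:scales}, $\norm{x}\le\beta\le\sqrt K\eta\norm{x}$. So $O(\log(2K\eta))$ rounds have $\xi\ge\norm{x}/6$. Let $\mathcal E$ be the event that $\norm{S^\dag y-x}\le\xi/4$ in each of these rounds that is executed. Its probability is bounded by~\eqref{eq:whole}.

On $\mathcal E$, statement 2 of Lemma~\ref{lem:sketch} shows that such a round can stop only if $\norm{x}\ge\xi$, and must stop if $\norm{x}\ge3\xi$. Some round has $\norm{x}/6<\xi\le\norm{x}/3$, so no round with $\xi<\norm{x}/6$ is executed. Summing the costs from Lemma~\ref{lem:key} over the other rounds gives the time bound.
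\end{proof}

The sampling algorithm is Algorithm~\ref{alg:sample}, in which $c_0>0$ is a sufficiently small absolute constant. A time limit is added at the end of the proof.

\begin{algorithm}[ht]
\Input{$A$ and $b$ as in Assumptions~\ref{as:m} and~\ref{as:v}, and $\sigma$, $\eta$, $\epsilon$}
Run Algorithm~\ref{alg:sub} with $\delta=(c_0\epsilon/(K\eta))^2$\;
Find $\xi$ by Lemma~\ref{lem:norm} with $\bar k=K$, and set $\tau=\xi/\sqrt{2K}$\;
Compute $y=\Est(\tau)$. Let $u=S^\dag y$ and $\phi_j=\sqrt{2(|u(j)|^2+\xi^2Q_j)}$\;
Draw $j$ with probability proportional to $\phi_j^2$\;
Run the test of Lemma~\ref{lem:coin}. Whenever it needs an $(s,\delta)$-estimate, make a new call to $\Est(s\tau)$ and give it $X(j)/\phi_j$\;
Output $j$ if the test accepts, and otherwise go back to step 4\;
\caption{Sampling from $A^+b$\label{alg:sample}}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
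Let $\mathcal B=\{j:|x(j)|>\phi_j\}$. Let $\mathcal G$ be the event, determined by steps 1--3, that the sketch is good, that the event $\mathcal E$ of Lemma~\ref{lem:norm} holds, and that
\[
\norm{u-x}\le\xi/4\qquad\text{and}\qquad\D_x(\mathcal B)\le\sqrt\delta .
\]
For a good sketch, Lemma~\ref{lem:sketch} gives
\begin{equation}\label{eq:coord}
\tau\norm{\Pi_Ve_j}\le\xi\sqrt{Q_j}\le\phi_j .
\end{equation}
By Lemma~\ref{lem:key}, each fixed $j$ satisfies $|x(j)|\le|u(j)|+\xi\sqrt{Q_j}\le\phi_j$ with probability at least $1-\delta$. So $\E\,\D_x(\mathcal B)\le\delta$. Markov's inequality, together with~\eqref{eq:whole} and Lemmas~\ref{lem:sketch} and~\ref{lem:norm}, shows that $\mathcal G$ fails with probability $O(K\delta\log(2K\eta)+\sqrt\delta)$. This is at most $\epsilon/4$ when $c_0$ is small.

Fix an outcome of steps 1--3 in $\mathcal G$. We first find the output distribution. By Lemma~\ref{lem:key} and~\eqref{eq:coord}, step 5 supplies independent $(s,\delta)$-estimates of $\mu=x(j)/\phi_j$. Let $a_j$ be the probability that the test accepts $j$, and let $q_j=9\phi_j^2a_j$, with $q_j=0$ if $\phi_j=0$. The rounds of steps 4--6 are independent and identically distributed, so the output is $j$ with probability $q_j/\sum_iq_i$. For $j\notin\mathcal B$, Lemma~\ref{lem:coin} gives $q_j=|x(j)|^2+O(\sqrt\delta)\phi_j^2$. For $j\in\mathcal B$, we have $0\le q_j\le9|x(j)|^2$. Since $\sum_j\phi_j^2=2\norm{u}^2+2\xi^2\le6\norm{x}^2$, it follows that
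\[
\sum_j\bigl|q_j-|x(j)|^2\bigr|=O(\sqrt\delta)\norm{x}^2 .
\]
So the output distribution is within $O(\sqrt\delta)\le\epsilon/4$ of $\D_x$. Also, a round accepts with probability $\sum_jq_j/(9\sum_j\phi_j^2)\ge1/100$.

We now bound the cost of a round. For step 4, repeat the following until an index appears. With probability $\norm{y}^2/(\norm{y}^2+\xi^2)$, run a trial of Lemma~\ref{lem:tree} for $u=S^\dag y$, and otherwise draw from $Q$. An attempt takes time $O(p)$ and gives $j$ with probability $\phi_j^2/(2(\norm{y}^2+\xi^2))$. Since $\norm{y}^2\le2K\norm{u}^2$, the expected number of attempts is at most $2K$. In step 5, we have $\Lambda/\xi\le6\eta$, so an $(s,\delta)$-estimate takes expected time $\tO(K^2+K\Lambda^2/(s\tau)^2)=\tO(\eta^2K^2)/s^2$. By Lemma~\ref{lem:coin}, a round takes expected time $\tO(\eta^2K^2)$. By Wald's identity, so do all rounds together.

Adding the cost of steps 1--3, we get a bound $T_0=O(\eta^2K^2\,\polylog(\eta K/\epsilon))$, computable from the parameters, such that the total time $T$ satisfies $\E[T\mathbf 1_{\mathcal G}]\le T_0$. Finally, stop the algorithm after $4T_0/\epsilon$ operations, and output the index $1$ if it has not finished. The probability that $\mathcal G$ holds and the limit is reached is at most $\epsilon/4$. So the total variation error is at most $3\epsilon/4$. The expected time is at most $T_0+(\epsilon/4)(4T_0/\epsilon)=2T_0$.
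\end{proof}

\subsection{When a reusable description is wanted}

\begin{proof}[Proof of Theorem~\ref{thm:desc}]
Build a sketch with $\delta=(c_0/(K\eta))^2$, find $\xi$ by Lemma~\ref{lem:norm}, and compute $y=\Est(\epsilon\xi/\sqrt{\bar k})$. The description of $X=S^\dag y$ consists of $y$ and the sampled row indices. By Lemmas~\ref{lem:sketch} and~\ref{lem:norm} and by~\eqref{eq:whole}, with probability at least $0.95$ the sketch is good, $\mathcal E$ holds, and $\norm{X-x}\le\epsilon\norm{x}$. The time spent on this event has expectation $\tO(K^2+\eta^2\bar kK/\epsilon^2)$. Stopping at $20$ times this bound loses at most a further $0.05$ in probability.

An entry of $X$ takes time $O(p)$. Since $pZ=\norm{y}^2\le2K\norm{X}^2$, by~\eqref{eq:exact} a sample takes expected time $O(p+K\log p)$.
\end{proof}

\subsection{Lower bounds on the dependence on the precision}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
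Let $T$ be the algorithm's bound on the number of accesses, in expectation or in the worst case as appropriate. In statement 2, we stop the algorithm after $\lceil T/\epsilon\rceil$ accesses, which raises the error to at most $2\epsilon$. Put $\rho=10/\kappa_F$ and $N=\lceil100/\epsilon^2\rceil$, and take $n\ge2+\lceil T/\epsilon\rceil+N/\rho^2$.

Let $J$ be a uniformly random $N$-element subset of $\{3,\dots,n\}$. Under the distribution $\Pr_\mu$, let $s_j$ for $j\in J$ be independent signs with mean $\mu$. Define
\[
f=\frac1{\sqrt N}\sum_{j\in J}e_j,\qquad g=\frac1{\sqrt N}\sum_{j\in J}s_je_j,\qquad\hat\mu=f^\dag g .
\]
Let $A$ have the three rows $e_1$, $e_1+\rho f$ and $e_1+\rho(g+e_2)$, and let $b=(0,\rho,0)$.

The Gram matrix of $e_1,f,g+e_2$ has smallest eigenvalue at least $1/3$. Subtracting the first row of $A$ from the other two is a map of norm at most $\sqrt5$. So $A$ has rank $3$ and smallest singular value at least $\rho/\sqrt{15}$. Since $\norm{A}_F^2=3+3\rho^2\le6$, the number $\sigma=\norm{A}_F/\kappa_F$ is a valid lower bound. The vector
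\[
x=\frac{2f-\hat\mu(g+e_2)}{2-\hat\mu^2}
\]
lies in the row space and solves $Ax=b$. It satisfies
\[
\norm{x}^2=\frac{2}{2-\hat\mu^2}\in[1,2],\qquad |x(2)|=\frac{|\hat\mu|}{2-\hat\mu^2},\qquad\frac{\hat\mu^2}{4}\le\D_x(2)\le\frac{\hat\mu^2}{2}.
\]

Say that an access \emph{discovers} $j\in J$ if it is the first to read or return column $j$. We then reveal $s_j$ to the algorithm. Given the past, each access makes a discovery with probability at most $\rho^2$. For a draw from a row, this follows from the weight of $J$ in that row. For an entry query, it follows from the choice of $n$, since the undiscovered part of $J$ is uniform among the untouched columns.

Norms and sampling probabilities do not depend on the signs. So the likelihood ratio of a transcript under $\Pr_\mu$ and $\Pr_0$ is $\mathcal L=\prod(1+\mu s_j)$, where the product is over the discovered columns. Since $\E_\mu\ln(1+\mu s_j)\le\mu^2$, the relative entropy satisfies
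\begin{equation}\label{eq:kl}
\E_\mu\ln\mathcal L\le\mu^2\rho^2T .
\end{equation}
If $T$ is a worst-case bound and $1\le q\le1/\mu$, then conditioning on one access at a time also gives
\begin{equation}\label{eq:renyi}
\E_0\mathcal L^q\le\bigl(1+\rho^2(\cosh(q\mu)-1)\bigr)^T\le\exp(q^2\mu^2\rho^2T).
\end{equation}

For statement 1, take $\mu=20\epsilon$. By Chebyshev's inequality, $\hat\mu$ is within $\epsilon$ of its mean with probability at least $0.99$. In that case, $|x(2)|\le\epsilon$ under $\Pr_0$ and $|x(2)|\ge9\epsilon$ under $\Pr_\mu$. So the algorithm distinguishes the two distributions with constant advantage. Pinsker's inequality and~\eqref{eq:kl} give $T=\Omega(1/(\rho\epsilon)^2)$.

For a sampler, let $a_\mu$ be the probability that it outputs $2$ under $\Pr_\mu$. Then $a_0\le1/(2N)+2\epsilon\le3\epsilon$ and $a_\mu\ge\mu^2/4-2\epsilon$. For statement 2, take $\mu=1/2$. By data processing, the relative entropy is at least $a_\mu\ln(1/a_0)-\ln2=\Omega(\log(1/\epsilon))$, and~\eqref{eq:kl} gives the claim.

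For statement 3, take $\mu=10\sqrt\epsilon$ and $q=\ln(1/\epsilon)$. H\"older's inequality and~\eqref{eq:renyi} give
\[
23\epsilon\le a_\mu\le a_0^{1-1/q}\,(\E_0\mathcal L^q)^{1/q}\le3e\epsilon\,\exp(q\mu^2\rho^2T).
\]
Since $23>3e^2$, we conclude that $T\ge1/(q\mu^2\rho^2)=\Omega(\kappa_F^2/(\epsilon\log(1/\epsilon)))$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BT24} A.~Bakshi and E.~Tang. An improved classical singular value transformation for quantum machine learning. In \emph{SODA}, 2024. arXiv:2303.01492.
\bibitem{BGL22} S.~Bravyi, D.~Gosset, and Y.~Liu. How to simulate quantum measurement without computing marginals. \emph{Phys. Rev. Lett.}, 128:220503, 2022.
\bibitem{CHKO26} S.~Chakrabarti, D.~Herman, J.~L. Kim, and G.~Ozgul. The quartic gap between quantum and dequantized algorithms for linear algebra is tight. arXiv:2610.42069, 2026.
\bibitem{CGJ19} S.~Chakraborty, A.~Gily\'en, and S.~Jeffery. The power of block-encoded matrix powers. In \emph{ICALP}, 2019.
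\bibitem{CKR25} T.~Chen, J.~L. Kim, A.~Ray, S.~Chakrabarti, D.~Herman, and N.~Kumar. A simple analysis of a quantum-inspired algorithm for solving low-rank linear systems. arXiv:2508.13108, 2025.
\bibitem{CCH22} N.~Chepurko, K.~L. Clarkson, L.~Horesh, H.~Lin, and D.~P. Woodruff. Quantum-inspired algorithms from randomized numerical linear algebra. In \emph{ICML}, 2022. arXiv:2011.04125.
\bibitem{CGL22} N.-H. Chia, A.~Gily\'en, T.~Li, H.-H. Lin, E.~Tang, and C.~Wang. Sampling-based sublinear low-rank matrix arithmetic framework for dequantizing quantum machine learning. \emph{J. ACM}, 69(5), 2022.
\bibitem{CLW18} N.-H. Chia, H.-H. Lin, and C.~Wang. Quantum-inspired sublinear classical algorithms for solving low-rank linear systems. arXiv:1811.04852, 2018.
\bibitem{DJR15} H.~Dale, D.~Jennings, and T.~Rudolph. Provable quantum advantage in randomness processing. \emph{Nature Commun.}, 6:8203, 2015.
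\bibitem{FKV04} A.~Frieze, R.~Kannan, and S.~Vempala. Fast Monte-Carlo algorithms for finding low-rank approximations. \emph{J. ACM}, 51(6), 2004.
\bibitem{GLT18} A.~Gily\'en, S.~Lloyd, and E.~Tang. Quantum-inspired low-rank stochastic regression with logarithmic dependence on the dimension. arXiv:1811.04909, 2018.
\bibitem{GST22} A.~Gily\'en, Z.~Song, and E.~Tang. An improved quantum-inspired algorithm for linear regression. \emph{Quantum}, 6:754, 2022.
\bibitem{HHL09} A.~W. Harrow, A.~Hassidim, and S.~Lloyd. Quantum algorithm for linear systems of equations. \emph{Phys. Rev. Lett.}, 103:150502, 2009.
\bibitem{KO94} M.~S. Keane and G.~L. O'Brien. A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.}, 4:213--219, 1994.
\bibitem{KP17} I.~Kerenidis and A.~Prakash. Quantum recommendation systems. In \emph{ITCS}, 2017.
\bibitem{LW17} L.-H. Lim and J.~Weare. Fast randomized iteration: diffusion Monte Carlo through the lens of numerical linear algebra. \emph{SIAM Rev.}, 59(3), 2017.
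\bibitem{RG15} C.-H. Rhee and P.~W. Glynn. Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.}, 63(5), 2015.
\bibitem{RT08} V.~Rokhlin and M.~Tygert. A fast randomized algorithm for overdetermined linear least-squares regression. \emph{Proc. Natl. Acad. Sci. USA}, 105(36), 2008.
\bibitem{SM22} C.~Shao and A.~Montanaro. Faster quantum-inspired algorithms for solving linear systems. \emph{ACM Trans. Quantum Comput.}, 3(4), 2022. Revised as arXiv:2103.10309v2, 2023.
\bibitem{SV09} T.~Strohmer and R.~Vershynin. A randomized Kaczmarz algorithm with exponential convergence. \emph{J. Fourier Anal. Appl.}, 15, 2009.
\bibitem{Tang19} E.~Tang. A quantum-inspired classical algorithm for recommendation systems. In \emph{STOC}, 2019.
\bibitem{Tro12} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12, 2012.
\bibitem{ZF13} A.~Zouzias and N.~M. Freris. Randomized extended Kaczmarz for solving least squares. \emph{SIAM J. Matrix Anal. Appl.}, 34(2), 2013.
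\bibitem{ZL23} Q.~Zuo and T.~Li. Fast and practical quantum-inspired classical algorithms for solving linear systems. arXiv:2307.06627, 2023.
\end{thebibliography}
\end{document}
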